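\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Gr}{Gr}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cR{\mathcal R}
\def\cW{\mathcal W}
\def\cJ{\mathcal J}
\def\m{\mathfrak m}
\def\s{\sigma}

\title[Signature functions of hypersurface singularities]{The realization problem for the signature functions of isolated hypersurface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

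\begin{document}

\begin{abstract}
We determine, up to a power of $2$, which functions are Levine--Tristram signature functions of isolated complex hypersurface singularities of unrestricted dimension. Let $\tau$ be any integer valued step function on the circle which is invariant under conjugation and has its jumps at roots of unity. Then $1+2^e\tau$ is the signature function of a singularity for all large $e$. Moreover, the negative of the signature function of a singularity is again the signature function of a singularity.

Thus the signatures of algebraic links satisfy no linear inequalities valid in all dimensions, and no congruences modulo odd primes. At the prime $2$ we find a congruence which holds for every singularity and comes from cyclotomic units.
\end{abstract}
\maketitle

\section{Introduction}

Borodzik and N\'emethi \cite{BN,BN2} proved the semicontinuity of the Hodge spectrum by topological means, first for plane curves and then for germs on surface singularities. With Ranicki \cite{BNR} they treated the spectrum modulo $2$ in all dimensions. The method rests on a theorem of N\'emethi \cite{Nem}, by which the Levine--Tristram signatures of the link are alternating sums of spectral multiplicities. Apart from the Milnor number, the signature function is the information about a singularity that enters the resulting inequalities.

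One would therefore like to know which signature functions occur. This is part of a basic problem about the topology of singularities. In at least four variables the Seifert form determines the embedded topological type \cite{Du,Ka}, but it is not known which Seifert forms come from singularities; see Neumann's survey \cite{Neu}. The set of these forms, with suitably normalized sign, grows with the dimension, and we study its union over all dimensions. For arbitrary knots in $S^3$ the signature functions were characterized by Livingston \cite{Li}.

In low dimensions the signatures of singularities are strongly biased. Let us normalize them so that a node has signature function $1$. The link of a plane curve singularity is a closed positive braid, so its signature function is nonnegative. For a surface singularity the signature of the Milnor fiber has the same sign as for a node, as conjectured by Durfee \cite{Du2} and proved by Koll\'ar and N\'emethi \cite{KN}. Some flexibility is also known. The signature is not semicontinuous \cite{KeN}, cobordant algebraic knots need not be isotopic \cite{DM}, and by the recent preprint \cite{OAI} the topological type does not determine the multiplicity. These results compare particular singularities, and do not produce one with prescribed invariants.

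There are two difficulties in doing so. Algebraic links have a product, the Thom--Sebastiani sum, but they are not closed under connected sum. Furthermore, the usual ways of making a singularity more complicated add a large positive term to its signature.

In this article we solve the realization problem for signature functions up to a power of $2$. By Theorem~\ref{thm:main}, \emph{for every conjugation invariant, integer valued step function $\tau$ with jumps at roots of unity, and for every large $e$, the function $1+2^e\tau$ is the signature function of an isolated hypersurface singularity}. The same theorem shows that \emph{the mirror image of every algebraic link has the signature function of an algebraic link}. For instance, there are singularities of arbitrarily large multiplicity whose signature function is identically $1$, and others for which it is identically $-1$. The summand $1$ and the power of $2$ cannot be omitted. In Theorem~\ref{thm:29} we give a congruence modulo $8$ satisfied by the signature jumps of every singularity. We do not determine the smallest $e$ or the smallest dimension.

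The main tool is a substitute for the connected sum. By a formula of Steenbrink and M.~Saito, the spectrum of a L\^e--Yomdin singularity of multiplicity $d$ in $n$ variables is the spectrum of a Fermat singularity plus one term for each singular point of the projective tangent cone. The signatures of the Fermat singularity grow more slowly than $(2d/\pi)^n$. A variant of Chmutov's construction gives tangent cones with almost $(d-1)^n$ singular points of prescribed types. Hence the local terms can outweigh the Fermat term. We use this first to reverse signs, and then, with exact control of the number of singular points, to cancel the Fermat term.

\bigskip

A \emph{singularity} is a holomorphic germ $f\colon(\C^n,0)\to(\C,0)$ with an isolated critical point. We write $f\oplus g$ for the sum in disjoint variables. Two singularities are \emph{stably equivalent} if they become right equivalent after adding squares of new variables.

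\section{Signatures and the spectrum -- Generalities}

\subsection{Review of Levine--Tristram signatures}

We normalize the spectrum $\Sp(f)$ so that it lies in $(0,n)$. It is symmetric about $n/2$, and $\Sp(f\oplus g)$ consists of the sums $\alpha+\beta$ with $\alpha\in\Sp(f)$, $\beta\in\Sp(g)$. Let $L$ be the Seifert matrix of the Milnor fiber. We choose its sign, depending only on $n$, so that a node has $L=(1)$. Then $L$ depends only on the stable equivalence class of $f$. See \cite{AGV} for these facts.

\begin{definition}
A \emph{step function} is a function $\tau\colon S^1\to\Z$ which satisfies $\tau(\bar\omega)=\tau(\omega)$ and is locally constant outside a finite set of roots of unity. Functions which agree outside a finite set are identified. The \emph{signature function} of $f$ is the step function
\[\s_f(\omega)=\text{signature}\big((1-\omega)L+(1-\bar\omega)L^t\big).\]
\end{definition}

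In these conventions the relation with the spectrum reads as follows; see \cite[Theorem 6.5]{Nem} and \cite[Section 3.1]{BNR}.

\begin{proposition}\label{prop:nem}
For all but finitely many $\theta\in(-\frac12,\frac12)$,
\[\s_f(-e^{2\pi i\theta})=\sum_{\alpha\in\Sp(f)}\sgn\cos\pi\Big(\alpha-\frac n2-\theta\Big).\]
\end{proposition}

\subsection{The ring of signature functions}\label{ss:ring}

Let $\Z[\Q]$ be the group ring with basis $t^x$, $x\in\Q$, and put $\cR=\Z[\Q]/(1+t)$. This ring is free over $\Z$, with basis $t^x$ for $-\frac12<x\le\frac12$. It has the involution $\overline{t^x}=t^{-x}$. Let $\cW\subset\cR$ be the subring of invariants. A basis of $\cW$ is formed by $1$ and the elements $t^x+t^{-x}$ with $0<x<\frac12$.

\begin{definition}
The \emph{class} of a singularity $f$ in $n$ variables is
\[s(f)=\sum_{\alpha\in\Sp(f)}t^{\alpha-n/2}\in\cW.\]
\end{definition}

A node has class $1$, and $s(f\oplus g)=s(f)s(g)$. The linear map $t^x\mapsto\sgn\cos\pi(x-\theta)$ sends $1$ to the constant function $1$ on $(-\frac12,\frac12)$. For $0<x<\frac12$ it sends $t^x+t^{-x}$ to twice the characteristic function of $|\theta|<\frac12-x$. Hence it identifies $\cW$ with the group of step functions of constant parity. By Proposition~\ref{prop:nem} it takes $s(f)$ to $\s_f$. The coefficient of $t^x+t^{-x}$ in $s(f)$ is half of the jump of $\s_f$ at $e^{2\pi ix}$.

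For even $M$ let $\cW_M=\cW\cap\Z[t^{1/M}]$. Since $\Z[t^{1/M}]=\Z[\eta]/(\eta^M+1)$, the algebra $\cW_M\otimes\R$ is a product of copies of $\R$. Its characters are $\chi_j(t^x)=e^{\pi ijx}$ with $j$ odd.

\begin{example}
For $a\ge2$ put $G_a=\sum_{i=0}^{a-1}t^{i/a}$. Then
\begin{equation}\label{eq:G}
(1-t^{1/a})G_a=2,
\end{equation}
so $1-t^{1/a}$ is invertible in $\cR[\frac12]$. The class of $x^a$ is
\[c_a=t^{-1/2}(G_a-1)=t^{-1/2}\,\frac{1+t^{1/a}}{1-t^{1/a}},\]
and $\chi_j(c_a)=(-1)^{(j-1)/2}\cot(\pi j/2a)$. For $a\ge3$ we obtain
\begin{equation}\label{eq:kappa}
|\chi_j(c_a)|\le\kappa_a:=\cot\frac{\pi}{2a}<\frac{2a}\pi<a-1.
\end{equation}
\end{example}

\begin{lemma}\label{lem:c}
Let $M$ be even.
\begin{itemize}
\item[(a)] $c_M$ is a unit of $\cW_M$.
\item[(b)] $\cW_M[\frac12]=\Z[\frac12][c_M]$.
\item[(c)] $(c_{2M}-c_M)^2=1+c_M^2$.
\end{itemize}
\end{lemma}
\begin{proof}
Put $\eta=t^{1/M}$. Since $(-\eta)^M=-1$, the element $(1-\eta)/(1+\eta)=\sum_{i=1}^{M-1}(-\eta)^i$ lies in $\Z[\eta]$. This gives (a).

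We have $(1+c_M^2)(2-\eta-\eta^{-1})=4$. Thus $1+c_M^2$ is a unit of the finite free $\Z[\frac12]$--algebra $\cW_M[\frac12]$. By the Cayley--Hamilton theorem its inverse lies in $\Z[\frac12][c_M]$. Hence so does $\eta+\eta^{-1}$, which generates $\cW_M$. This gives (b).

Part (c) follows from $\cot(y/2)-\cot y=1/\sin y$ by applying the characters.
\end{proof}

\subsection{The spectrum and modifications}\label{ss:DL}

We recall the Hodge realization of the motivic nearby fiber of Denef and Loeser \cite{DL,DL2}. Let $f$ be a singularity, represented by a polynomial. Let $\pi\colon X\to\C^n$ be a projective birational morphism, with $X$ smooth, which is an isomorphism over the complement of $0$. To every constructible $Y\subset\pi^{-1}(0)$ there corresponds an element $\psi(Y)\in\Z[\Q]$ with the following properties.
\begin{itemize}
\item $\psi$ is additive in $Y$, and $\psi(\pi^{-1}(0))=1+(-1)^{n-1}\sum_{\alpha\in\Sp(f)}t^\alpha$.
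\item For a point $p$, the element $\psi(p)$ depends only on the right equivalence class of the germ of $f\circ\pi$ at $p$.
\item Suppose that near $Y$ the divisor $\sum N_iE_i$ of $f\circ\pi$ has simple normal crossings, and that the points of $Y$ lie exactly on the $E_i$ with $i\in I$. Let $\widetilde Y\to Y$ be the unramified cyclic cover of degree $\gcd_{i\in I}N_i$ defined by the leading coefficient of $f\circ\pi$ along $Y$. Then
\end{itemize}
\begin{equation}\label{eq:DL}
\psi(Y)=(1-t)^{|I|-1}\sum_{0\le x<1}\ \sum_{k,p}(-1)^k\dim\Gr_F^pH^k_c(\widetilde Y)_x\ t^{x+p}.
\end{equation}
Here the subscript $x$ denotes the $e^{2\pi ix}$--eigenspace of the standard generator of the covering group.

\section{L\^e--Yomdin singularities}

In this section we express the class of a singularity through the singular points of its tangent cone. Then we study the linear operators which appear in the formula.

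\subsection{The formula of Steenbrink and Saito}

\begin{definition}
A polynomial $F(w_1,\dots,w_\nu)$ of degree $d$ is \emph{admissible} if its leading form has an isolated critical point and $d\nu$ is even. We denote by $\widehat F(w,z)$ its homogenization, by $\Sigma(F)$ the finite set of singular points of $\{F=0\}$, and by $F_p$ the germ of $F$ at $p\in\Sigma(F)$.
\end{definition}

For $N\ge d$ put $\rho_N(x)=x+(\lceil dx\rceil-dx)/N$. For $N>d$ define a linear map $\Phi_{d,N}\colon\cR\to\cR$ by
\[\Phi_{d,N}(t^x)=t^{-1/2}\big(t^{\rho_N(x)}G_N-t^{\rho_d(x)}G_d\big).\]
It is well defined because $\rho_N(x+1)=\rho_N(x)+1$. If $dx\in\Z$, then $\Phi_{d,N}(t^x)=t^x(c_N-c_d)$. Otherwise $\rho_N(-x)=1/N-\rho_N(x)$. Since $\overline{G_N}=t^{1/N-1}G_N$, in both cases $\Phi_{d,N}$ commutes with the involution. In particular it preserves $\cW$.

\begin{proposition}[{\cite[Section 6]{St}, \cite{Sa}}]\label{prop:SS}
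If $F$ is admissible and $N>d$, then $\widehat F+z^N$ has an isolated critical point at the origin, and
\[s(\widehat F+z^N)=c_d^{\nu+1}+\sum_{p\in\Sigma(F)}\Phi_{d,N}(s(F_p)).\]
\end{proposition}

The cited result is the following description of the spectrum. Start with the spectrum of the Fermat singularity of degree $d$ in $\nu+1$ variables. For each $p$ and each $\beta\in\Sp(F_p)$, subtract the numbers $\rho_d(\beta)+i/d$ with $0\le i<d$, and add the numbers $\rho_N(\beta)+i/N$ with $0\le i<N$. Since $d\nu/2\in\Z$, we have $\rho_N(\beta-\nu/2)=\rho_N(\beta)-\nu/2$, and this gives the formula above.

\subsection{Several exponents}

We shall need different exponents $N$ at different singular points. Let $\m_p$ and $\cJ_p$ be the maximal ideal and the Jacobian ideal of a function at an isolated critical point $p$. By Tougeron's theorem \cite{To}, adding an element of $\m_p\cJ_p^2$ does not change the right equivalence class. If the added element depends holomorphically on a parameter, then so does the change of coordinates.

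\begin{proposition}\label{prop:several}
Let $F$ be admissible, let $\Sigma(F)=\Sigma_1\sqcup\dots\sqcup\Sigma_r$, and let $N_1,\dots,N_r>d$. Assume that
\begin{itemize}
\item[(i)] $H_1,\dots,H_r$ are polynomials of degree at most $d$, and $H_j-\delta_{ij}\in\m_p\cJ_p^2$ for $p\in\Sigma_i$;
\item[(ii)] for each $p\in\Sigma(F)$ there is an admissible $F'$, with the same $d$ and $\nu$, such that $\Sigma(F')\ne\emptyset$ and all the germs $F'_q$, $q\in\Sigma(F')$, are right equivalent to $F_p$.
\end{itemize}
Then $f=\widehat F+\sum_iz^{N_i}H_i(w/z)$ is a singularity of multiplicity $d$, and
\[s(f)=c_d^{\nu+1}+\sum_i\sum_{p\in\Sigma_i}\Phi_{d,N_i}(s(F_p)).\]
\end{proposition}
\begin{proof}
Let $\pi$ be the blow-up of the origin. The singular locus of $\{\widehat F=0\}\subset\mathbb P^\nu=\pi^{-1}(0)$ is $\Sigma(F)$. At the other points of $\mathbb P^\nu$ the divisor of $f\circ\pi$ has normal crossings. By \eqref{eq:DL}, the element $\psi(\mathbb P^\nu\setminus\Sigma(F))$ depends only on $F$. Near $p\in\Sigma_i$,
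\[f\circ\pi=z^d\Big(F+\sum_jz^{N_j-d}(H_j-\delta_{ij})+z^{N_i-d}\Big).\]
By (i) and Tougeron's theorem with parameter $z$, this germ is right equivalent to $z^dF_p+z^{N_i}$. The latter has no critical points with $z\neq0$. Hence the critical point of $f$ is isolated. By Section~\ref{ss:DL},
\[s(f)=C(F)+\sum_i\sum_{p\in\Sigma_i}\lambda(F_p,N_i),\]
where $C(F)\in\cR$ depends only on $F$, and $\lambda(g,N)\in\cR$ depends only on $d$, $N$ and the right equivalence class of $g$.

The same formula holds for $\widehat F+z^N$ and for $\widehat{F'}+z^N$, with all exponents equal to $N$. Apply Proposition~\ref{prop:SS} to $F'$ with the exponents $N_i$ and $N_1$, and subtract. Since $\cR$ is torsion free, we may divide by $|\Sigma(F')|$, and we get
\[\lambda(F_p,N_i)-\lambda(F_p,N_1)=\Phi_{d,N_i}(s(F_p))-\Phi_{d,N_1}(s(F_p)).\]
This computes $s(f)-s(\widehat F+z^{N_1})$, and Proposition~\ref{prop:SS} for $F$ finishes the proof.
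\end{proof}

\subsection{The images of the operators $\Phi_{d,N}$}

Write $N=d+k$, so that $\rho_N(x)=(kx+\lceil dx\rceil)/N$. By \eqref{eq:G},
\begin{equation}\label{eq:dipole}
\Phi_{d,N}(t^x-t^{x+1/k})=2\,t^{\rho_N(x)-1/2}\qquad\text{if }\ \lceil dx\rceil=\lceil d(x+1/k)\rceil.
\end{equation}

\begin{lemma}\label{lem:image}
For every $d$ we have $4\cW\subset\sum_{N>d}\Phi_{d,N}(\cW)$.
\end{lemma}
\begin{proof}
It suffices to show that $2t^{y-1/2}\in\sum_N\Phi_{d,N}(\cR)$ for every $y\in\Q$. Indeed, for $u\in\cW$ one then expresses $2u$ in this form and adds the conjugate expression.

Suppose that $dy\notin\Z$. Put $x=y+(dy-\lceil dy\rceil)/k$. For large $k$ we have $\lceil dx\rceil=\lceil d(x+1/k)\rceil=\lceil dy\rceil$. Then $\rho_N(x)=y$, and \eqref{eq:dipole} applies.

Suppose that $dy\in\Z$, and take $k>d$. At the points $y-\frac1{2k}$ and $y+\frac1{2k}$ the function $\rho_N$ has the values $y-\frac1{2N}$ and $y+\frac3{2N}$, while $\rho_d$ has the values $y$ and $y+\frac1d$. Therefore
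\[\Phi_{d,N}\big(t^{y-1/2k}-t^{y+1/2k}\big)=2\,t^{y-1/2}\big(t^{-1/2N}+t^{1/2N}-1\big).\]
The first two terms on the right are covered by the previous case.
\end{proof}

\begin{lemma}\label{lem:unit}
Let $v\in\cW_M\otimes\R$ be nonzero, let $d$ be prime to $M$, and put $N=d+2dM$. Then the elements $\Phi_{d,N}(vw)$, $w\in\cW$, generate the unit ideal of $\cW\otimes\R$.
\end{lemma}
\begin{proof}
Let $I$ be the ideal which these elements generate in $\cR\otimes\R$. It is enough to show that $1\in I$, since the coefficients can then be averaged with their conjugates.

Write $v=\sum_{i=0}^{M-1}v_it^{i/M}$ and $k=2dM$. Put
\[p(x)=\sum_iv_i\,t^{(ki/M+\lceil d(x+i/M)\rceil)/N}.\]
This is constant on each component of $\R\setminus\frac1{dM}\Z$. Such a component has length $2/k$, so it contains $x$ and $x+\frac3{2k}$ for some rational $x$. By \eqref{eq:dipole},
\[\Phi_{d,N}\big(v(t^x-t^{x+1/k})\big)=2y,\qquad y:=t^{kx/N-1/2}p(x).\]
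Adding the conjugate gives $y+\bar y\in I$. Replacing $x$ by $x+\frac1{2k}$ gives $t^{1/2N}y+t^{-1/2N}\bar y\in I$. Hence $(t^{1/N}-1)y\in I$, and $p(x)\in I$ by \eqref{eq:G}.

Choose $i$ with $v_i\ne0$. As $d$ is prime to $M$, only the $i$-th summand of $p(x)$ changes when $x$ crosses $-i/M$. The change is $v_i(t^{1/N}-1)$ times a power of $t$. This is a unit and it belongs to $I$.
\end{proof}

\section{Hypersurfaces with many prescribed singular points}

The operators $\Phi_{d,N}$ depend on $d$. We therefore need tangent cones whose degree does not depend on the singularities placed on them.

\subsection{Prescribed critical points in bounded degree}

\begin{lemma}\label{lem:cubic}
Let $g_1,\dots,g_r$ be singularities. There are a polynomial $P$ of degree at most $3$ and distinct points $p_1,\dots,p_r\in\{P=0\}$ such that the germ of $P$ at $p_i$ is stably equivalent to $g_i$, and the polynomials of degree at most $1$ map onto $\bigoplus_i\mathcal O_{p_i}/\cJ_{p_i}$. If all the $g_i$ are nodes, then $4r$ variables suffice.
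\end{lemma}
\begin{proof}
By finite determinacy and interpolation there is a polynomial $Q(x)=\sum Q_ax^a$ whose germs at $r$ points of $\{Q=0\}$ are stably equivalent to the $g_i$. Choose $K\ge\deg Q$ such that the monomials of degree at most $K$ span the sum of the Jacobian algebras at these points.

Put $y_a=x^a$ for $|a|\le1$, and introduce new variables $y_a,u_a$ for $2\le|a|\le K$. For each such $a$ choose a factorization $x^a=x_ix^{a'}$, and set $y'_a=y_a-x_iy_{a'}$. Define
\[P=\sum_aQ_ay_a+\sum_{|a|\ge2}u_ay'_a.\]
The functions $x,y',u$ are polynomial coordinates, and $y_a-x^a$ is a $\C[x]$--linear combination of the $y'_b$. Hence $P=Q(x)+\sum(u_a+h_a(x))y'_a$ for some polynomials $h_a$. So $P$ has the required germs, its Jacobian algebra is that of $Q$, and $y_a$ maps to $x^a$.

For nodes take $Q=\prod_{i=1}^r(x-i)^2$ in one variable and $K=2r$.
\end{proof}

\begin{proposition}\label{prop:control}
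Let $d\ge15$ and let $g_1,\dots,g_r$ be singularities. There is an integer $m_0$ such that for all $h\ge1$ and $m\ge m_0+8h$ one can mark $rh^2$ points of $\C^m$, with $h^2$ points of each type $i=1,\dots,r$, so that the following holds.

Given numbers $v_p\in\C$, one for each marked point $p$, and a finite set $S\subset\C$, there is a polynomial $P$ of degree $d$ on $\C^m$ such that
\begin{itemize}
\item[(a)] the leading form of $P$ has an isolated critical point;
\item[(b)] at a marked point $p$ of type $i$ the germ $P-v_p$ is stably equivalent to $g_i$, and its right equivalence class does not depend on $S$ or on the numbers $v_q$;
\item[(c)] at the other critical points the values of $P$ are not in $S$;
\item[(d)] there are polynomials $H_1,\dots,H_r$ of degree at most $15$ with $H_j-\delta_{ij}\in\m_p\cJ_p^2$ at each marked point $p$ of type $i$.
\end{itemize}
\end{proposition}
\begin{proof}
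Apply Lemma~\ref{lem:cubic} once to $g_1,\dots,g_r$, using $m_0$ variables, and twice to $h$ nodes. Add squares to the first polynomial so that there are $m$ variables in total. Let $P_0$ be the sum of the three polynomials in disjoint variables. Mark the product of the three sets of points; the first factor determines the type. Let $I$ be the ideal of the part of the critical scheme of $P_0$ supported at the marked points.

In each of the three factors, every quadratic monomial is congruent modulo $I$ to a polynomial of degree at most $1$. It follows that $I$ is generated in degrees at most $2$, and that for each variable $y$ it contains an element with leading form $y^2$. Let $V$ be the space of elements of $I^3$ of degree at most $d$. Its only common zeros are the marked points. For each $y$ it contains an element with leading form $y^d$.

The idempotent of a marked point $p$ in the quotient by $I$ is represented by a product $e_p$ of three polynomials of degree at most $1$. Put $H_p=10e_p^3-15e_p^4+6e_p^5$. This has degree at most $15$. It is divisible by $e_p^3$, and $H_p-1$ is divisible by $(e_p-1)^3$. So $H_p-\delta_{pq}\in I^3$ near each marked point $q$. Set
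\[P=P_0+\sum_pv_pH_p+Q,\qquad Q\in V\text{ general}.\]
Condition (a) is open, and it holds when the leading form of $Q$ is a large multiple of $\sum y^d$. Condition (c) follows from Bertini's theorem. Near a marked point $p$ the ideal $I$ is the Jacobian ideal of $P_0$, and $P-v_p-P_0\in I^3$. Tougeron's theorem gives (b). By Nakayama's lemma $P$ and $P_0$ have the same Jacobian ideal at $p$. Hence (d) holds, with $H_i$ the sum of the $H_p$ over the points of type $i$.
\end{proof}

\subsection{Chebyshev polynomials}\label{ss:cheb}

To multiply the singular points we use sums of Chebyshev polynomials, an idea due to Chmutov (see \cite{AGV}). The Chebyshev polynomial $T_d$ has $d-1$ nondegenerate critical points, with values $\pm1$. So
\[U_B=T_d(x_1)+\dots+T_d(x_B)\]
has $(d-1)^B$ nondegenerate critical points and $B+1$ critical values, all of them integers. The \emph{weight} of a critical value is the number of critical points over it. Let $q_B$ be the largest weight. Then $q_B\ge(d-1)^B/(B+1)$, and \eqref{eq:kappa} gives
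\begin{equation}\label{eq:growth}
\lim_{B\to\infty}\kappa_d^B/q_B=0.
\end{equation}

\begin{corollary}\label{cor:limit}
Let $N>d\ge15$ and let $g$ be a singularity. There are an integer $m$ and singularities $f_B$, for $B$ even, with
\[s(f_B)=c_d^{m+B+1}+q_B\,\Phi_{d,N}(s(g)).\]
In particular, $s(f_B)/q_B$ converges to $\Phi_{d,N}(s(g))$.
\end{corollary}
\begin{proof}
Use Proposition~\ref{prop:control} with $r=h=1$ and $m$ even. Let $-S$ be the set of critical values of $U_B$, and let $-v_p$ be one of weight $q_B$. Then $F=P\oplus U_B$ is admissible. The set $\Sigma(F)$ has $q_B$ points, and the germs at them are stably equivalent to $g$. Apply Proposition~\ref{prop:SS}, and then \eqref{eq:kappa} and \eqref{eq:growth}.
\end{proof}

\subsection{Exact numbers of singular points}\label{ss:digits}

Let $d\ge16$ be even. Fix $B$ so that $q:=q_B>\kappa_d^B$. The critical values $-B$ and $B$ of $U_B$ have the coprime weights $a=(d/2)^B$ and $b=(d/2-1)^B$, and $q\ge a>b$.

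For $l\ge1$ put $U^{(l)}=\lambda_1U_B\oplus\dots\oplus\lambda_lU_B$, where the $\lambda_i\in\C$ are linearly independent over $\Q$. A critical value of $U^{(l)}$ determines the critical values of the summands. Hence each number $q^ia^jb^k$ with $i+j+k=l$ is the weight of a critical value of $U^{(l)}$.

\begin{lemma}\label{lem:digits}
There is a constant $C$, independent of $l$, such that every integer $x$ with $|x|\le q^l$ is a sum of at most $Cl$ terms, each of which is a weight of $U^{(l)}$ or the negative of a weight.
\end{lemma}
\begin{proof}
Divide with remainder successively by $q^l,q^{l-1}a,\dots,a^l$. The quotients have absolute value at most $q$, and the last remainder $x_0$ satisfies $0\le x_0<a^l$. For $j=0,\dots,l-1$ choose $0\le e_j<a$ with $x_j\equiv e_jb^{l-j}\pmod a$, and put $x_{j+1}=(x_j-e_jb^{l-j})/a$. Then
\[x_0=\sum_{j<l}e_ja^jb^{l-j}+x_la^l,\qquad |x_l|\le1+a\sum_{i\ge1}(b/a)^i\le1+a^2.\]
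So we have used $2l+2$ weights, with bounded coefficients.
\end{proof}

\section{Sums of signature functions}

Let $\Lambda\subset\cW$ be the set of finite sums of classes of singularities. It is closed under addition and multiplication. In this section we show that it is also closed under subtraction.

\subsection{The cone of classes}

For even $M$ let $C_M\subset\cW_M\otimes\R$ be the closed convex cone generated by those classes of singularities which lie in $\cW_M$. Put $I_M=C_M\cap(-C_M)$. Clearly $I_M\subset I_{M'}$ if $M$ divides $M'$.

\begin{lemma}\label{lem:cone}\
\begin{itemize}
\item[(a)] $C_M$ is closed under multiplication, and $I_M$ is an ideal of $\cW_M\otimes\R$.
\item[(b)] Let $N>d\ge15$. If $\cW_{M'}$ contains $c_d$ and $\Phi_{d,N}(\cW_M)$, then $\Phi_{d,N}$ maps $C_M$ to $C_{M'}$ and $I_M$ to $I_{M'}$.
\item[(c)] $I_{272}\ne0$.
\end{itemize}
\end{lemma}
\begin{proof}
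(a) Products of classes are classes. So $C_MC_M\subset C_M$ and $C_MI_M\subset I_M$. By Lemma~\ref{lem:c}(b), the cone $C_M$ spans $\cW_M\otimes\R$.

(b) This follows from Corollary~\ref{cor:limit}.

(c) The classes $c_{16}$ and $c_{17}$ lie in $\cW_{272}$. By Corollary~\ref{cor:limit}, the element $\delta=c_{17}-c_{16}=\Phi_{16,17}(1)$ lies in $C_{272}$. By \eqref{eq:kappa} we have $|\chi_j(\delta)|\le\kappa_{16}+\kappa_{17}$, with equality exactly when
\[\chi_j(c_{17})/\kappa_{17}=-\chi_j(c_{16})/\kappa_{16}=\pm1.\]
Equality holds for $j=511$, since $511\equiv1\pmod{34}$ and $511\equiv-1\pmod{32}$. Hence the even powers of $\delta/(\kappa_{16}+\kappa_{17})$ converge to a nonzero idempotent $\varepsilon\in C_{272}$, supported on the characters for which equality holds. Now
\[\varepsilon c_{17}/\kappa_{17}=-\varepsilon c_{16}/\kappa_{16}\]
is a nonzero element of $I_{272}$.
\end{proof}

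\subsection{Reversing the sign}

\begin{theorem}\label{thm:ring}
$\Lambda$ is a subring of $\cW$, and $\Lambda[\frac12]=\cW[\frac12]$.
\end{theorem}
\begin{proof}
Take a nonzero $v\in I_{272}$ and apply Lemma~\ref{lem:unit} with $d=15$. We get a finite expression
\[1=\sum_iu_i\,\Phi_{15,N}(vw_i),\qquad u_i\in\cW\otimes\R,\quad w_i\in\cW.\]
By Lemma~\ref{lem:cone}(a), all the $vw_i$ lie in $I_M$ for a sufficiently divisible $M$. By parts (b) and (a), we have $1\in I_{M'}$ for a sufficiently divisible $M'$. Thus $C_{M'}=\cW_{M'}\otimes\R$.

A dense convex subset of a finite dimensional real vector space is the whole space. So $-1$ is a nonnegative real combination of finitely many classes. The classes are integral vectors, hence the coefficients can be chosen rational. Therefore $-k\in\Lambda$ for some integer $k\ge1$. Adding the class of a node $k-1$ times gives $-1\in\Lambda$. The last statement follows from Lemma~\ref{lem:c}(b).
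\end{proof}

\section{Realization of signature functions}

\subsection{From sums to a single singularity}

Fix an even integer $d\ge16$ and put $\Lambda_d=\sum_{N>d}\Phi_{d,N}(\Lambda)$. By Theorem~\ref{thm:ring} and Lemma~\ref{lem:image}, this is a subgroup of $\cW$, and
\begin{equation}\label{eq:two}
\text{for every $u\in\cW$ there is an $e$ with $2^eu\in\Lambda_d$.}
\end{equation}

\begin{proposition}\label{prop:single}
Let $y_1,\dots,y_r\in\Lambda_d$ and $K>0$. If $n$ is large enough, then for all integers $x_1,\dots,x_r$ with $|x_i|\le K\kappa_d^n$ there is a singularity $f$ of multiplicity $d$ in $n$ variables with
\[s(f)=c_d^n+\sum_ix_iy_i.\]
\end{proposition}
\begin{proof}
We may assume that $y_i=\Phi_{d,N_i}(a_i)$ with $a_i\in\Lambda$. By Theorem~\ref{thm:ring} there are finite lists $\mathcal G_i^+$ and $\mathcal G_i^-$ of singularities whose classes add up to $a_i$ and $-a_i$. We regard each entry of each list as a separate type, and attach the exponent $N_i$ to the types in $\mathcal G_i^\pm$. Let $m_0$ be the integer given by Proposition~\ref{prop:control} for these types.

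We use the notation of Section~\ref{ss:digits}. Put $h=\lceil\sqrt{Cl}\,\rceil$, and let $l$ be the largest integer for which $m:=n-1-Bl$ is at least $m_0+8h$. Then $n-Bl=O(\sqrt n)$. Since $q>\kappa_d^B$, we have $K\kappa_d^n\le q^l$ for large $n$. By Lemma~\ref{lem:digits}, each $x_i$ is a sum of at most $h^2$ signed weights of $U^{(l)}$.

Let $-S$ be the set of critical values of $U^{(l)}$. Consider a term of the sum for $x_i$. It has a sign $\pm$ and is the weight of a critical value $v$. For each type in $\mathcal G_i^\pm$ pick a marked point $p$ of this type which has not been used yet, and set $v_p=-v$. Do this for all the terms. At the remaining marked points choose $v_p\notin S$. Let $P$ be the polynomial given by Proposition~\ref{prop:control}.

The polynomial $F=P\oplus U^{(l)}$ has $n-1$ variables, and it is admissible because $d$ is even. Its singular points on the zero level are the pairs formed by a marked point $p$ and a critical point of $U^{(l)}$ with value $-v_p$. At the points whose type lies in $\mathcal G_i^+\cup\mathcal G_i^-$, the classes of the germs of $F$ add up to $x_ia_i$.

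We apply Proposition~\ref{prop:several} to the partition of $\Sigma(F)$ by types. Hypothesis (i) follows from Proposition~\ref{prop:control}(d). For (ii), repeat the construction of $F$ with $v_p\in S$ at only one marked point $p$. The resulting singularity has the class $c_d^n+\sum_i\Phi_{d,N_i}(x_ia_i)$.
\end{proof}

\begin{corollary}\label{cor:coset}
For every $k\in\Z$ and $y\in\Lambda_d$, the element $c_d^k+y$ is the class of a singularity of multiplicity $d$.
\end{corollary}
\begin{proof}
Let $u_1,\dots,u_r$ be a basis of $\cW_d$. By \eqref{eq:two} there is an $e$ such that all the $2^eu_i$ lie in $\Lambda_d$. By Lemma~\ref{lem:c}(a), the element $c_d$ is a unit, and it has finite order in the finite ring $\cW_d/2^e\cW_d$. So for infinitely many $n$,
\[c_d^k-c_d^n=\sum_ix_i\cdot2^eu_i\]
with integers $x_i$. By \eqref{eq:kappa} we have $x_i=O(\kappa_d^n)$. Apply Proposition~\ref{prop:single} to $2^eu_1,\dots,2^eu_r,y$, with the coefficients $x_1,\dots,x_r,1$.
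\end{proof}

\subsection{The realization theorem}

\begin{theorem}\label{thm:main}\
\begin{itemize}
\item[(a)] Let $\tau$ be a step function and let $d\ge16$ be even. There is an integer $e\ge0$ such that for every $j\in\Z$ the function $1+2^ej\tau$ is the signature function of a singularity of multiplicity $d$.
\item[(b)] For every singularity $f$ there is a singularity $f'$ with $\s_{f'}=-\s_f$.
\end{itemize}
\end{theorem}
\begin{proof}
(a) By Section~\ref{ss:ring}, the function $2\tau$ corresponds to an element $u\in\cW$. By \eqref{eq:two} we have $2^{e-1}u\in\Lambda_d$ for some $e$. By Corollary~\ref{cor:coset}, the element $1+2^{e-1}ju$ is the class of a singularity of multiplicity $d$.

(b) Put $y=c_{2d}-c_d=\Phi_{d,2d}(1)\in\Lambda_d$. By Corollary~\ref{cor:coset}, the elements $1+y$, $1-y$ and $c_d^{-2}$ are classes of singularities of multiplicity $d$. Let $g$ be the sum of these three singularities in disjoint variables. By Lemma~\ref{lem:c}(c),
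\[s(g)=(1-y^2)c_d^{-2}=-1.\]
Take $f'=f\oplus g$.
\end{proof}

If the multiplicity is not prescribed, one can add squares. So each of these functions is realized in every sufficiently large dimension.

\subsection{Special cases of Theorem~\ref{thm:main}}

\begin{corollary}\label{cor:node}
For every even $d\ge16$ there are singularities $f_+$ and $f_-$ of multiplicity $d$ with $\s_{f_+}=1$ and $\s_{f_-}=-1$.
\end{corollary}
\begin{proof}
Take $\tau=0$ for $f_+$. For $f_-$ take the singularity $g$ from the last proof.
\end{proof}

\begin{remark}
Suppose that a singularity $f_0$ deforms to singularities $f_1,\dots,f_k$ lying on one fiber. At a generic point of the circle, the semicontinuity of the mod $2$ spectrum \cite{BNR} is the inequality $|\s_{f_0}-\sum_{i\ge1}\s_{f_i}|\le\mu(f_0)-\sum_{i\ge1}\mu(f_i)$. For $f_0=f_+$ it retains nothing about $f_0$ except the Milnor number.
\end{remark}

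An \emph{algebraic knot} is a link of a singularity which is homeomorphic to a sphere. In $S^3$ no nonempty connected sum of nontrivial algebraic knots is slice, because all their signatures have the same sign. This changes in high dimensions.

\begin{corollary}
In every sufficiently large odd dimension there are algebraic knots $K_+$ and $K_-$, with their complex orientations, which have infinite order in the knot cobordism group, while $4(K_+\#K_-)$ is null-cobordant.
\end{corollary}
\begin{proof}
Add squares so that $f_+$ and $f_-$ have the same large number of variables. Choose distinct primes $p,q$ which do not divide the order of any of their monodromy eigenvalues. Let $K_\pm$ be the link of $f_\pm\oplus(x^p+y^q)$. The orders of its monodromy eigenvalues are divisible by $pq$, so the Alexander polynomial has the value $\pm1$ at $1$. Hence $K_\pm$ is a knot \cite{Mil}. The two classes are $\pm c_pc_q\ne0$. By Levine \cite{Le,Le2}, a knot of large odd dimension has finite order exactly when its signatures vanish, and the order then divides $4$.
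\end{proof}

\subsection{Restrictions at the prime $2$}

The summand $1$ cannot be removed from Theorem~\ref{thm:main}(a). The coefficients of $s(f)$ are congruent modulo $2$ to the multiplicities of the eigenvalues of the monodromy. By A'Campo \cite{AC} the trace of the monodromy is $\pm1$, so these multiplicities are not all even. Hence $s(f)\notin2\cW$. This is the reason why algebraic knots are not null-cobordant; compare Michel \cite{Mi}.

There are further restrictions which the parities of the multiplicities do not detect.

\begin{theorem}\label{thm:29}
Let $A=\{1,4,8,9,10,11,12,13\}$. For every singularity $f$, the sum of the jumps of $\s_f$ at the points $e^{2\pi ij/29}$, $j\in A$, is divisible by $8$.
\end{theorem}
\begin{proof}
We may assume that $n$ is even. For $1\le j\le28$ let $p_j(t)\in\Z[t]$ be the polynomial in which the coefficient of $t^k$ is the multiplicity of $k+j/29$ in $\Sp(f)$. For $j\in A$ the jump at $e^{2\pi ij/29}$ is $2(-1)^{n/2}p_j(-1)$, and
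\[p_j(-1)\equiv p_j(1)-2p_j'(1)\pmod4.\]
The number $p_j(1)$ does not depend on $j$, since the monodromy is defined over $\Z$. As $|A|=8$, it remains to show that $\sum_{j\in A}p_j'(1)$ is even.

Apply \eqref{eq:DL} to the strata of an embedded resolution. Strata with $|I|\ge3$ do not contribute to $p_j'(1)$. Those with $|I|=2$ contribute Euler characteristics which do not depend on $j$. Consider an exceptional component $E$ whose multiplicity is divisible by $29$. Put $r=\dim E$. Let $D=\sum D_k$ be the divisor cut on $E$ by the other components $E_k$. Write $E^\circ=E\setminus D$, and let $D_k^\circ$ be the part of $D_k$ which lies on no further component.

The relevant eigenspace is the compactly supported cohomology of a rank one local system on $E^\circ$. Let $\mathcal L$ be its logarithmic extension with residues $\gamma_k\in(0,1]$. Then $\gamma_k\equiv\pm N_kj/29\pmod\Z$, with a fixed sign, and $c_1(\mathcal L)=-\sum\gamma_kD_k$. The $p$-th graded piece of the Hodge filtration has Euler characteristic $(-1)^p\chi(\Omega^p_E(\log D)\otimes\mathcal L)$; see \cite{EV}.

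For the moment let $c_i$ denote the Chern classes of $T_E(-\log D)$, and let $y_i$ be its Chern roots. The derivative of $\prod(1-te^{-y_i})$ at $t=1$ is $-c_{r-1}+\frac r2c_r+\frac12c_1c_{r-1}$. Moreover $c_1(E)=c_1+D$, $c_r=\chi(E^\circ)$ and $c_{r-1}D_k=\chi(D_k^\circ)$. The Riemann--Roch theorem gives
\[\sum_p(-1)^pp\,\chi(\Omega^p_E(\log D)\otimes\mathcal L)=\frac r2\chi(E^\circ)+\sum_k\Big(\gamma_k-\frac12\Big)\chi(D_k^\circ).\]
Summing over all the strata, we find
\[p_j'(1)=u+vj+\sum_{b=1}^{28}n_b\Big\lfloor\frac{bj}{29}\Big\rfloor,\]
where $u,v\in\Q$ and $n_b\in\Z$ do not depend on $j$. Taking $j=1,2$ shows that $u,v\in\Z$.

The numbers $|A|=8$ and $\sum_{j\in A}j=68$ are even. For $b=1,\dots,14$ the sums $\sum_{j\in A}\lfloor bj/29\rfloor$ are
\[0,\ 0,\ 4,\ 6,\ 8,\ 10,\ 12,\ 16,\ 18,\ 20,\ 22,\ 24,\ 26,\ 28.\]
They are also even for $b>14$, since $\lfloor(29-b)j/29\rfloor=j-1-\lfloor bj/29\rfloor$. Hence $\sum_{j\in A}p_j'(1)$ is even.
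\end{proof}

\begin{remark}
Let $\tau$ be the characteristic function of the arc $|\arg\omega|>2\pi/29$. The function $1+4\tau$ corresponds to an element of $1+2\cW$, but by Theorem~\ref{thm:29} it is not the signature function of any singularity. By Theorem~\ref{thm:main}, the function $1+2^e\tau$ is one for all large $e$.

The parities used in the proof say that $\prod_{j\in A}\sin(\pi bj/29)>0$ for every $b$ prime to $29$. So the set $A$ comes from a totally positive cyclotomic unit. Cyclotomic arithmetic restricts the equivariant signatures of Riemann surfaces in a similar way, by a theorem of Ewing \cite{Ew}. We do not know whether the exponent $e$ in Theorem~\ref{thm:main} can be chosen independently of $\tau$.
\end{remark}

\end{document}
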